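\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\pf}{\noindent{\bf Proof} \ }

\begin{document}

\begin{center}
{\large\bf The central limit problem for noncommuting arrays\\ in Lie groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Summary} \ We extend the theorems of Gnedenko and Khinchin to products of independent random elements of a Lie group, with no assumption of commutativity, symmetry or bounded variances. The accompanying laws theorem holds whenever the partial products are tight. In a connected group, the limit laws of infinitesimal arrays form the closed semigroup generated by the point masses, the Poisson laws, and arbitrary laws on certain nilpotent subgroups. The last are needed unless the group is the product of a compact group and a vector group. A limit law without idempotent factor is the law of an inhomogeneous L\'evy process, which in general must have fixed jumps.
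\end{quote}

\section{Introduction}

For each $n$, let $x_{n1},\ldots,x_{nk_n}$ be independent random vectors in $\R^d$. The array is called infinitesimal if $x_{nj}\to0$ in probability, uniformly in $j$. The limit theory of the row sums rests on two theorems (see \cite[\S24]{gk} for $d=1$). By Gnedenko's theorem on accompanying laws, there are centring constants $b_{nj}$ such that the row sums have the same limiting behaviour as
\[\sum_j(b_{nj}+y_{nj}),\]
where the $y_{nj}$ are independent and compound Poisson, the L\'evy measure of $y_{nj}$ being the law of $x_{nj}-b_{nj}$. By Khinchin's theorem, the possible limits are the infinitely divisible laws. These are the limits of finite convolutions of point masses and compound Poisson laws. They are also the laws at time $1$ of stochastically continuous processes with independent increments.

The central limit problem on a group asks for the counterparts of these two theorems for the products $x_{n1}\cdots x_{nk_n}$; see \cite{grenander,heyer}. On locally compact abelian groups they were found in \cite{prv}, the first of them for limits without idempotent factor. Arrays on nonabelian groups whose laws commute within each row are studied in \cite{heyer,siebert81,shah}. On finite semigroups, nonsingular limits of noncommuting arrays are embedded in inhomogeneous Markov chains in \cite{johansen}.

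On Lie groups, the theory for noncommuting laws has been a functional one. A time scale is fixed, and the partial products are required to converge to an inhomogeneous L\'evy process, that is, a process with independent increments and rcll paths (right continuous with left limits). Sufficient conditions are given in \cite{sv,feinsilver,siebert82,heyerpap}, and necessary and sufficient ones, for stochastically continuous limits, in \cite{pap}. In these theorems the row sums of the truncated variances stay bounded. Liao \cite{liao} represented all inhomogeneous L\'evy processes, including those with fixed jumps, by triples $(b,A,\eta)$, and pointed to the convergence of convolution products as an important problem outside the scope of his paper. To our knowledge, neither classical theorem has been available for general noncommuting arrays.

Two phenomena stand in the way. First, the factors may carry an unbounded amount of noise along a compact subgroup, and this subgroup may move as one goes along the row. The products can then converge although the variances are unbounded and there is no limit process. Second, conjugation can magnify a small factor. In the Heisenberg group, with $[X,Y]=Z$, any real random variable $\zeta$ satisfies
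\begin{equation}\label{heis}
e^{nX}\,e^{\zeta Y/n}\,e^{-nX}=e^{\zeta Y/n+\zeta Z}\ \longrightarrow\ e^{\zeta Z}.
\end{equation}
The outer factors are products of small non-random steps. So every law on the centre is the limit of an infinitesimal array, whether or not it is infinitely divisible.

We show that the first phenomenon does no harm and that the second is the only source of new limits. The accompanying laws theorem holds in every Lie group for every array with tight partial products (Theorem~\ref{thacc}). This leads to a description of all limit laws in a connected Lie group (Theorem~\ref{thlim}). Those without idempotent factor are given by the triples of \cite{liao}, with an explicit restriction on the fixed jumps (Theorem~\ref{thlevy}). Thus fixed jumps, which infinitesimal arrays never produce in $\R^d$, belong to the solution of the problem in a Lie group. The classical statements survive unchanged exactly on products of compact and vector groups (Theorem~\ref{thclass}).

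Some of our tools are familiar. The centring is that of Kolmogorov's uniform limit theorem \cite{az}. Monotone functionals and shift compactness are used for products in groups in \cite{csiszar}, and estimates by loss of Hilbert norm appear in \cite{chernoff,tsirelson}. Our backward recentring resembles the construction of martingales by iterated barycentres \cite{picard}. The main new step, Proposition~\ref{prlocal}, uses this recentring to show that a row lying near a compact subgroup $K$ almost commutes with a cutoff in the representations of $K$, however long the row is.

The results are stated in \S\ref{secmain}. In \S\ref{seccut} a row is cut into boundedly many segments lying near compact subgroups, and in \S\ref{seccentre} each segment is recentred. The accompanying laws theorem is proved in \S\ref{secacc}, and the limit laws are found in \S\ref{seclim}. Special groups and homogeneous spaces are treated in \S\ref{secspecial}.

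Throughout, $G$ is a second countable Lie group with identity $e$ and normed Lie algebra $\fg$. A law is a probability measure on $G$, and $\cP$ is the space of laws with the weak topology. Convolution is written as a product, a point of $G$ is identified with its unit mass, and $\mu(f)=\int f\,d\mu$. The normalized Haar measure of a compact subgroup $H$ is $\omega_H$. For a random element $Z$ of a Hilbert space, $\Var(Z)=E\|Z-EZ\|^2$.

\section{Limit theorems in Lie groups}\label{secmain}

A row is a finite sequence $\mu_1,\ldots,\mu_k$ of laws. Its blocks are
\[\mu(i,j)=\mu_{i+1}\cdots\mu_j,\qquad 0\le i\le j\le k,\]
with $\mu(i,i)=e$. An array is a sequence of rows $\mu_{n1},\ldots,\mu_{nk_n}$, with blocks $\mu_n(i,j)$. It is infinitesimal if $\mu_{nj}\to e$ uniformly in $j$. It is tight if the family of all partial products $\mu_n(0,j)$ is tight.

We use two standard facts \cite[Theorems III.2.1, III.2.2]{partha} about a tight family of products $\lambda_\alpha\nu_\alpha$.

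\medskip
\noindent(T1) \ If $\{\lambda_\alpha\}$ is tight, then so is $\{\nu_\alpha\}$.

\noindent(T2) \ There are $a_\alpha\in G$ such that $\{\lambda_\alpha a_\alpha\}$ and $\{a_\alpha^{-1}\nu_\alpha\}$ are tight.
\medskip

\noindent By (T1), all blocks of a tight array lie in one compact subset of $\cP$.

The Poisson law of $\nu\in\cP$ is $\Poi(\nu)=\exp(-1)\sum_{m\ge0}\nu^m/m!$. For $0<\delta<1$, we call $\nu$ {\em $\delta$-centred} if
\begin{equation}\label{centred}
\nu=(1-p)\nu'+p\nu'',\qquad 0\le p\le\delta,
\end{equation}
where $\nu''$ is any law and $\nu'$ is the law of $e^\xi$ for a random $\xi\in\fg$ with $|\xi|\le\delta$ and $E\xi=0$. If $g$ ranges over a compact set, then $g\nu g^{-1}$ is $C\delta$-centred for a constant $C$.

\begin{lemm}\label{lecentre}
For each $\delta$, every law $\mu$ close enough to $e$ can be written $b\nu$ with $b\in G$ and $\nu$ $\delta$-centred.
\end{lemm}

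\pf Take a small $\rho\le\delta/4$, let $U=\{e^\xi:|\xi|\le\rho\}$, and assume $\mu(U^c)\le\delta$. Let $\mu'$ be $\mu$ conditioned on $U$. By the Campbell--Hausdorff formula, $\zeta\mapsto\zeta+\int\log(e^{-\zeta}x)\mu'(dx)$ maps the ball $|\zeta|\le2\rho$ into itself. It has a fixed point $\zeta$ by Brouwer's theorem. Take $b=e^\zeta$ and $\nu'=b^{-1}\mu'$. \ $\Box$
\medskip

We say that an array $\{\tmu_{nj}\}$ {\em accompanies} $\{\mu_{nj}\}$ if there are $\delta_n\to0$ such that, for each $n$ and $j$, either $\tmu_{nj}=\mu_{nj}$ or
\begin{equation}\label{accomp}
\mu_{nj}=b_{nj}\nu_{nj},\qquad \tmu_{nj}=b_{nj}\Poi(\nu_{nj}),
\end{equation}
with $b_{nj}\in G$ and $\nu_{nj}$ $\delta_n$-centred. By Lemma~\ref{lecentre}, an infinitesimal array has an accompanying array in which (\ref{accomp}) holds for all $j$ once $n$ is large. Let dist be a metric for the topology of $\cP$.

\begin{theo}\label{thacc}
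Let $\{\tmu_{nj}\}$ accompany $\{\mu_{nj}\}$ in a Lie group $G$. If one of the two arrays is tight, then so is the other, and
\[\max_{0\le i\le j\le k_n}{\rm dist}\big(\mu_n(i,j),\,\tmu_n(i,j)\big)\to0.\]
\end{theo}

In particular, under any time scale, the convolution products of a tight array converge to a given two-parameter convolution semigroup if and only if the accompanying products do. Fixed jumps are covered, because factors may be left unchanged, and so are idempotent factors.

\medskip
\noindent{\bf Remark 1} \ By (\ref{heis}), tightness cannot be replaced by convergence of the full products. Nor can (\ref{centred}) be replaced by centring with a fixed truncation. On $\R/\mathbb Z$, take $n^3$ factors equal to $1/3$ with probability $1/n$ and to $0$ otherwise. Their product has third Fourier coefficient $1$. If each is centred at its mean $1/(3n)$, the accompanying product has third coefficient of modulus $\exp[n^3(\cos(2\pi/n)-1)]\to0$.
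\medskip

A {\em limit law} is a limit of the full products $\mu_n(0,k_n)$ of an infinitesimal array; tightness is not assumed. For a sequence $(g_n)$ in $G$, put
\[N(g_n)=\{x\in G:\ \mbox{there are $x_n\to x$ with $g_nx_ng_n^{-1}\to e$}\}.\]
This is a closed subgroup. For $x$ in it, $\Ad(x)$ is unipotent, since its characteristic polynomial is the limit of those of $\Ad(g_nx_ng_n^{-1})$. So $N(g_n)$ is nilpotent when $G$ is connected. We call a law {\em compressible} if it is carried by some $N(g_n)$. This is a variant of the collapsible measures of \cite{danishah}. In the Heisenberg group the compressible laws are all the laws on the centre. In a semisimple group they are all the laws on conjugates of the Iwasawa subgroup $N$ (Proposition~\ref{prss}).

\begin{theo}\label{thlim}
Let $G$ be connected. The following are equivalent for a law $\mu$.

\noindent{\rm(a)} \ $\mu$ is a limit law.

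\noindent{\rm(b)} \ For every neighbourhood $\cN$ of $e$ in $\cP$, $\mu$ is equal to a finite product of laws in $\cN$, Haar measures of compact subgroups, and compressible laws.

\noindent{\rm(c)} \ $\mu$ lies in the closed semigroup generated by the points, the Poisson laws and the compressible laws.
\end{theo}

A law has an idempotent factor if it can be written $\lambda\omega_H\lambda'$ with $H\ne\{e\}$. No law does when $G$ is, for instance, simply connected and solvable. An inhomogeneous L\'evy process is an rcll process $x_t$ for which $x_s^{-1}x_t$ is independent of the past at time $s$. Its fixed jump at time $t$ is $x_{t-}^{-1}x_t$.

\begin{theo}\label{thlevy}
Let $G$ be connected, and let $x_t$ be an inhomogeneous L\'evy process with $x_0=e$ such that each fixed jump has a law $\kappa g$, with $\kappa$ compressible and $g\in G$. Then the law of $x_1$ is a limit law. Conversely, every limit law without idempotent factor arises in this way.
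\end{theo}

\noindent{\bf Remark 2} \ By \cite[Theorem 2]{liao}, the distributions of inhomogeneous L\'evy processes starting at $e$ correspond one to one to extended L\'evy triples $(b,A,\eta)$. The fixed jump at $t$ has law $\eta(\{t\}\times\cdot)$, completed by a mass at $e$. So Theorem~\ref{thlevy} is a L\'evy--Khinchin description of these limit laws, though the law of $x_1$ need not determine the triple. For limits with idempotent factors we assert only Theorem~\ref{thlim}.

\begin{theo}\label{thclass}
For connected $G$, the following are equivalent.

\noindent{\rm(a)} \ $\Ad(G)$ is bounded, that is, $G$ is the product of a compact group and a vector group.

\noindent{\rm(b)} \ The only compressible law is $e$.

\noindent{\rm(c)} \ Every limit law is a limit of products of points and Poisson laws.

\noindent{\rm(d)} \ The full products of any array converge to a law $\mu$ if and only if those of any accompanying array do.

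\noindent In this case the process in the converse part of Theorem~\ref{thlevy} may be taken stochastically continuous.
\end{theo}

\section{Segments near compact subgroups}\label{seccut}

Let $\pi$ be the right regular representation of $G$ on $L^2(G)$, and let $\pi(\mu)=\int\pi(x)\mu(dx)$. The coefficients $\langle\pi(x)v,w\rangle$ with $v,w\in C_c^\infty(G)$ span a dense subspace of $C_0(G)$. Fix a dense sequence $f_l$, $l\ge1$, in the unit sphere of $L^2(G)$, and put
\[\tau(\lambda)=1-\sum_l2^{-l}\|\pi(\lambda)^*f_l\|^2,\qquad H_\lambda=\{h\in G:\lambda h=\lambda\}.\]
Then $\tau:\cP\to[0,1]$ is continuous and $\tau(e)=0$. The group $H_\lambda$ is compact, because it lies in $B^{-1}B$ whenever $\lambda(B)>1/2$.

\begin{lemm}\label{letau}
We have $\tau(\lambda\nu)\ge\tau(\lambda)$. Equality holds if and only if $\nu$ is carried by a coset $H_\lambda g$, and then $\lambda\nu=\lambda g$.
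\end{lemm}

\pf If $x$ has law $\nu$, then $\tau(\lambda\nu)-\tau(\lambda)=\sum_l2^{-l}\Var(\pi(\lambda x)^*f_l)$. This vanishes exactly when $\lambda x$ is the same for all $x$ in the support of $\nu$. \ $\Box$
\medskip

For each compact subgroup $K$ we fix the following data. Choose an $\Ad(K)$-invariant inner product on $\fg$, and let $\fp$ be the orthogonal complement of the Lie algebra $\fk$ of $K$. Choose $r>0$ so small that $(\eta,h)\mapsto e^\eta h$ gives coordinates near the tube
\[W=\{e^\eta h:\ \eta\in\fp,\ |\eta|\le r,\ h\in K\}.\]
Choose smooth right $K$-invariant functions $\psi:G\to\fp$ and $q:G\to[0,1]$ with
\[\psi(e^\eta h)=\eta,\qquad q(e^\eta h)=|\eta|^2\qquad\mbox{on }W.\]
We take $\psi$ of compact support, and $q$ left $K$-invariant, positive off $K$, and constant outside a compact set. Up to constant factors, $q(x)$ is $\min\{1,d(xK,K)^2\}$, where $d$ is the invariant Riemannian distance on $G/K$. Hence
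\begin{equation}\label{qtri}
q(x^{-1})\le Cq(x),\quad q(xy)\le C[q(x)+q(y)],\quad|\psi(x)-\psi(y)|^2\le Cq(x^{-1}y).
\end{equation}
Write $Q(\mu)=Q_K(\mu)=\mu(q)$. By (\ref{qtri}), there is $C_1\ge1$, depending on $K$, such that
\begin{equation}\label{Qtri}
Q(\lambda\nu)\le C_1[Q(\lambda)+Q(\nu)],\qquad Q(\nu)\le C_1[Q(\lambda)+Q(\lambda\nu)].
\end{equation}

\begin{lemm}\label{lecut}
Let $\cK\subset\cP$ be compact, and let a number $\eps(K)>0$ be given for each compact subgroup $K$. There are an integer $M$, a compact set $B_0\subset G$ and a finite family of compact subgroups with the following property. Every row whose blocks lie in $\cK$ can be cut into at most $M$ consecutive segments, each of which either is a single factor or satisfies
\[Q_K\big(g_i\,\mu(i,j)\,g_j^{-1}\big)\le\eps(K)\qquad\mbox{for all its blocks }\mu(i,j),\]
for some $K$ in the family and some $g_j\in B_0$.
\end{lemm}

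\pf Choose $B_0$ with $\nu(B_0)>1/2$ for all $\nu\in\cK$. Fix $\lambda\in\cK$ and let $K=H_\lambda$. There are a neighbourhood $O$ of $\lambda$ and $\theta>0$ such that, for $\lambda'\in O$ and $\nu\in\cK$,
\[\tau(\lambda'\nu)-\tau(\lambda')\le\theta\ \Longrightarrow\ Q_K(\nu g^{-1})\le\eps(K)/(2C_1)\ \mbox{ for some }g\in B_0.\]
Indeed, a sequence of counterexamples would have a limit $\nu$ with $\tau(\lambda\nu)=\tau(\lambda)$. By Lemma~\ref{letau}, $\nu$ is carried by $Kg$ with $g\in B_0$, so $Q_K(\nu g^{-1})=0$, a contradiction. Cover $\cK$ by finitely many of the sets $O$, and let $\theta$ be the least of the corresponding numbers.

Starting from an index $i_0$, take the longest segment along which $\tau(\mu(0,j))$ increases by at most $\theta$. Take the next factor as a segment by itself, and repeat. This gives at most $2/\theta+2$ segments. In a segment of the first kind, $\mu(0,i_0)$ lies in one of the sets $O$, so there are $g_j\in B_0$ with $Q_K(\mu(i_0,j)g_j^{-1})\le\eps(K)/(2C_1)$. Now apply the second inequality in (\ref{Qtri}). \ $\Box$

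\begin{lemm}\label{lejump}
A tight array satisfies
\begin{equation}\label{jump}
\sup_n\sum_j\mu_{nj}(B^c)\to0\qquad\mbox{as the compact set }B\uparrow G.
\end{equation}
\end{lemm}

\pf Let $\theta<1/2$, and let $D$ be a compact symmetric set of mass at least $1-\theta$ under every block. Let $X_j$, $j\le k$, be the partial products of independent elements with the laws of one row. If $X_j\notin D^2$ and $X_j^{-1}X_k\in D$, then $X_k\notin D$. Considering the first exit from $D^2$, we get Ottaviani's inequality
\[P(X_j\notin D^2\mbox{ for some }j)\le\theta/(1-\theta)\le2\theta.\]
So all factors lie in $D^4$ with probability at least $1-2\theta$. By independence, $\sum_j\mu_{nj}(G\setminus D^4)\le-\log(1-2\theta)$. \ $\Box$

\section{Recentring along a row}\label{seccentre}

Fix a compact subgroup $K$, and call a law $\mu$ balanced if $\mu(\psi)=0$. In a row lying near $K$, the numbers $Q(\mu_j)$ may have an arbitrarily large sum. The next lemma removes this difficulty by moving $K$ along the row.

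\begin{lemm}\label{lenormal}
There is $\eps_K>0$ with the following property. If $Q(\mu(i,j))\le\eps_K$ for all blocks of a row $\mu_1,\ldots,\mu_k$, then there are $\gamma_0,\ldots,\gamma_k\in\fp$ with $|\gamma_j|\le r$ and $\gamma_k=0$ such that the laws
\[\mu_j'=e^{-\gamma_{j-1}}\mu_je^{\gamma_j}\]
are balanced and $\sum_jQ(\mu_j')\le1$.
\end{lemm}

\pf All constants depend only on $K$. For $\gamma\in\fp$ with $|\gamma|\le r$, the function $x\mapsto\psi(e^{-\gamma}x)$ equals $-\gamma$ on $K$. Hence
\begin{equation}\label{mean}
|(e^{-\gamma}\mu)(\psi)+\gamma|\le C_2Q(\mu)^{1/2}.
\end{equation}
If the right side is at most $r$, Brouwer's theorem gives $\gamma$ with $|\gamma|\le C_2Q(\mu)^{1/2}$ such that $e^{-\gamma}\mu$ is balanced.

Let $F$ be smooth, right $K$-invariant and constant outside a compact set. Regard $\psi(y)$ as a left invariant vector field, and put
\[\Delta_F(x,y)=F(xy)-F(x)-(\psi(y)F)(x).\]
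Then $|\Delta_F(x,y)|\le C_F\,q(y)$. This is Taylor's formula for $y\in W$, and it holds for $y\notin W$ because $q$ is bounded below there. For $x\in K$ we have $\Delta_q(x,y)=q(y)$. Applying the preceding bound to $q$ and to its derivatives along right invariant vector fields, we obtain
\[|\Delta_q(x,y)-q(y)|\le Cq(x)^{1/2}q(y)\qquad(x,y\in G).\]
If $\nu$ is balanced, then $(\lambda\nu)(F)-\lambda(F)=\iint\Delta_F\,d\lambda\,d\nu$. Consider a row of balanced laws $\nu_j$ with $\Sigma=\sum_jQ(\nu_j)$. By the first bound, each of its partial products $\lambda$ satisfies
\begin{equation}\label{upper}
|\lambda(\psi)|+Q(\lambda)\le C\Sigma.
\end{equation}
By the second, the factor $\nu_j$ increases $Q$ by at least $(1-C\Sigma^{1/2})Q(\nu_j)$. So, if $\Sigma$ is small enough, the full product $\lambda$ satisfies
\begin{equation}\label{lower}
Q(\lambda)\ge\Sigma/2.
\end{equation}

Now write $\eps=\eps_K$. By (\ref{Qtri}), there is $C_3$ such that $Q(e^{-\gamma}\mu)\le C_3\eps$ whenever $Q(\mu)\le\eps$ and $|\gamma|\le(C_2+1)\sqrt\eps$. We construct $\gamma_i$ by downward induction, starting from $\gamma_k=0$, so that
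\[|\gamma_i|\le(C_2+1)\sqrt\eps,\qquad\Sigma_i=\sum_{j>i}Q(\mu_j')\le2C_3\eps.\]
Suppose this holds for $i$. Then $Q(\mu_ie^{\gamma_i})=O(\eps)$. So there is $\gamma_{i-1}=O(\sqrt\eps)$ for which $\mu_i'$ is balanced, and $\Sigma_{i-1}=O(\eps)$. We have $\mu_i'\cdots\mu_k'=e^{-\gamma_{i-1}}\mu(i-1,k)$. Thus (\ref{mean}) and (\ref{upper}) give
\[|\gamma_{i-1}|\le C_2\sqrt\eps+C\Sigma_{i-1}\le(C_2+1)\sqrt\eps\]
if $\eps$ is small. Then (\ref{lower}) gives $\Sigma_{i-1}\le2C_3\eps$. The smallness required of $\eps$ depends only on $K$. \ $\Box$

\section{Proof of the accompanying laws theorem}\label{secacc}

Keep $K$ fixed, and let $\xi_a$ be an orthonormal basis of $\fg$. For $f\in C_c^\infty(G)$, put
\[\|f\|_s^2=\sum_{l=0}^s\ \sum_{a_1,\ldots,a_l}\|\pi(\xi_{a_1})\cdots\pi(\xi_{a_l})f\|^2.\]
These Hilbert norms are invariant under $\pi(K)$. We write $\Var_s$ for the variance in $\|\cdot\|_s$, and omit the index $s=0$.

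\begin{prop}\label{prlocal}
For each compact $B\subset G$ there is $C=C(K,B)$ with the following property. Let $\mu_1,\ldots,\mu_k$ be carried by $B$, with $Q(\mu(i,j))\le\eps_K$ for all blocks, and let $\delta\le1/C$. Suppose that for each $j$ either $\tmu_j=\mu_j$, or $\mu_j=b_j\nu_j$ and $\tmu_j=b_j\Poi(\nu_j)$ with $\nu_j$ $\delta$-centred. Then
\[\|\pi(\mu(0,k))v-\pi(\tmu(0,k))v\|\le C\sqrt\delta\,\|v\|_3,\qquad v\in C_c^\infty(G).\]
\end{prop}

\pf Translate $\mu_j$ and $\tmu_j$ on both sides as in Lemma~\ref{lenormal}. This multiplies both products on the left by the same point. It replaces $\nu_j$ by $e^{-\gamma_j}\nu_je^{\gamma_j}$, enlarges $B$ to another fixed compact set, and changes $\delta$ by a bounded factor. So we may assume that the $\mu_j$ are balanced and that the numbers $\sigma_j^2=Q(\mu_j)$ have sum at most $1$. Let $\|v\|_3=1$, and put
\[S_j=\pi(\mu_j),\qquad u_k=v,\qquad u_{j-1}=S_ju_j.\]

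For $x\in B$, let $\eta=\psi(x)$. Let $h=e^{-\eta}x\in K$ if $x\in W$, and $h=e$ otherwise. For $s\le2$, Taylor's formula gives
\begin{align}
\|\pi(x)f-\pi(h)f\|_s&\le Cq(x)^{1/2}\|f\|_{s+1},\label{tay1}\\
\|\pi(x)f-\pi(h)f-\pi(\eta)\pi(h)f\|_s&\le Cq(x)\|f\|_{s+2}.\label{tay2}
\end{align}
Both are trivial for $x\in B\setminus W$. We write $x_j,\eta_j,h_j$ when $x$ is random with law $\mu_j$. Thus $E\eta_j=0$ and $E|\eta_j|^2\le C\sigma_j^2$.

\medskip
\noindent{\em Step 1: an energy estimate.} Since $\pi(\xi)\pi(x)=\pi(x)\pi(\Ad(x^{-1})\xi)$, the number $\|\pi(x)f\|_3^2$ is a Hermitian form in the derivatives of $f$ of order at most $3$, with coefficients smooth in $x$. So for $|\eta|\le r$,
\[\|\pi(e^{-\eta})f\|_3^2=\|f\|_3^2-L_\eta(f,f)+O(|\eta|^2)\|f\|_3^2,\]
where $L_\eta$ is a Hermitian form, linear in $\eta$, with $|L_\eta(f,f')|\le C|\eta|\|f\|_3\|f'\|_3$. Apply this to $Z=\pi(x_j)u_j$, and use $\|\pi(h_j)u_j\|_3=\|u_j\|_3$. We get
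\[\|Z\|_3^2=\|u_j\|_3^2+L_{\eta_j}(Z,Z)+O(q(x_j))\|u_j\|_3^2,\]
which is also true, trivially, when $x_j\notin W$. Because $E\eta_j=0$,
\[|EL_{\eta_j}(Z,Z)|=\big|E[L_{\eta_j}(Z,Z)-L_{\eta_j}(EZ,EZ)]\big|\le C\sigma_j\|u_j\|_3\Var_3(Z)^{1/2}.\]
As $\|u_{j-1}\|_3^2=E\|Z\|_3^2-\Var_3(Z)$, it follows that
\[\|u_{j-1}\|_3^2+\tfrac12\Var_3(Z)\le(1+C\sigma_j^2)\|u_j\|_3^2.\]
Put $V_j=\sigma_j^2+\Var_3(\pi(x_j)u_j)$. Iterating, and using (\ref{tay1}) for the last bound, we have
\begin{equation}\label{energy}
\max_j\|u_j\|_3\le C,\qquad\sum_jV_j\le C,\qquad\Var_2(\pi(h_j)u_j)\le CV_j.
\end{equation}

\medskip
\noindent{\em Step 2: a cutoff that almost commutes with the row.} Let $\Pi$ be the projection onto the isotypic components of $\pi|_K$ on which the nonnegative Casimir operator of $\fk$ is at most $1/\delta$. It is given by integrating $\pi(h)$ against a smooth central function on $K$. So it preserves $C_c^\infty(G)$, commutes with $\pi(K)$, and is an orthogonal projection for each norm $\|\cdot\|_s$. Moreover,
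\begin{equation}\label{cutoff}
\|(1-\Pi)f\|_s\le\sqrt\delta\,\|f\|_{s+1},\qquad\|\pi(\alpha)\Pi f\|\le\delta^{-1/2}|\alpha|\,\|f\|\quad(\alpha\in\fk).
\end{equation}
Let $R_j=S_j-E\pi(h_j)$. By (\ref{tay2}) and $E\eta_j=0$, for $s=0,1$,
\[\|R_jf\|_s\le C\sigma_j\Var_{s+1}(\pi(h_j)f)^{1/2}+C\sigma_j^2\|f\|_{s+2}.\]
Now $S_j\Pi-\Pi S_j=(1-\Pi)R_j-R_j(1-\Pi)$. Use the last estimate with $s=1$ and $f=u_j$, and with $s=0$ and $f=(1-\Pi)u_j$. By (\ref{energy}) and (\ref{cutoff}),
\begin{equation}\label{comm}
\|(S_j\Pi-\Pi S_j)u_j\|\le C\sqrt\delta\,V_j.
\end{equation}

\medskip
\noindent{\em Step 3: the centred factors.} Suppose $\mu_j=b_j\nu_j$ as in the statement. Put $A_j=\pi(\nu_j)-1$ and $z=\Pi u_j$. We claim that
\begin{equation}\label{gen}
\|A_jz\|^2\le C\delta V_j.
\end{equation}
Let $y=b_j^{-1}x_j$, which has law $\nu_j$. By (\ref{tay1}) and (\ref{energy}), and because $\Pi$ commutes with $\pi(h_j)$,
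\[\Var(\pi(y)z)=\Var(\pi(x_j)z)\le CV_j.\]
Write $\nu_j=(1-p)\nu'+p\nu''$ as in (\ref{centred}), and let $E'$ and $\Var'$ refer to $\nu'$. Then
\[\Var(\pi(y)z)\ge(1-p)\Var'(\pi(y)z)+p(1-p)\|\pi(\nu'')z-\pi(\nu')z\|^2.\]
Hence $\Var'(\pi(y)z)\le CV_j$, and $A_jz$ differs from $\pi(\nu')z-z$ by a vector of squared norm at most $C\delta V_j$.

Under $\nu'$ we have $y=e^{\alpha+\beta}$, where $\alpha\in\fk$ and $\beta\in\fp$ have mean zero and norm at most $\delta$. Since $\psi(e^\alpha)=0$, we have $\psi(y)=\beta+O(\delta|\beta|)$. So, with $y'$ an independent copy of $y$ under $\nu'$, (\ref{qtri}) gives
\[E'|\beta|^2\le C\Var'(\psi(y))\le CE'q(y^{-1}y')\le CE'q(b_jy)\le C\sigma_j^2.\]
Duhamel's formula
\[\pi(y)-\pi(e^\alpha)=\int_0^1\pi(e^{t(\alpha+\beta)})\,\pi(\beta)\,\pi(e^{(1-t)\alpha})\,dt\]
shows that $\pi(y)z=\pi(e^\alpha)z+\pi(\beta)z+O(\delta|\beta|)$. Therefore, with $a=E'[\pi(e^\alpha)z-z]$,
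\[\pi(\nu')z-z=a+O(\delta\sigma_j),\qquad\Var'(\pi(e^\alpha)z)\le CV_j.\]
On the range of $\Pi$, the operator $\pi(\alpha)$ is skew-adjoint of norm at most $\sqrt\delta$, by (\ref{cutoff}). Also $|e^{it}-1-it|\le|t|\,|e^{it}-1|$ for $|t|\le1$. Since $E'\alpha=0$, the spectral theorem gives
\[\|a\|^2\le\delta\,E'\|\pi(e^\alpha)z-z\|^2=\delta\big[\Var'(\pi(e^\alpha)z)+\|a\|^2\big].\]
So $\|a\|^2\le C\delta V_j$, and (\ref{gen}) follows.

\medskip
\noindent{\em Step 4: telescoping.} Let $\tilde S_j=\pi(\tmu_j)$. For a unit vector $w_0$, put $w_j=\tilde S_j^*w_{j-1}$, so that $\|w_j\|$ is nonincreasing. Then
\begin{multline*}
\langle\tilde S_1\cdots\tilde S_k\Pi v-\Pi u_0,w_0\rangle\\
=\sum_j\langle(S_j\Pi-\Pi S_j)u_j,w_{j-1}\rangle+\sum_j\langle(\tilde S_j-S_j)\Pi u_j,w_{j-1}\rangle.
\end{multline*}
The first sum is $O(\sqrt\delta)$ by (\ref{energy}) and (\ref{comm}). In a nonzero term of the second sum,
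\[\tilde S_j-S_j=\pi(b_j)(e^{A_j}-1-A_j)=\pi(b_j)\int_0^1(1-t)A_je^{tA_j}A_j\,dt.\]
Put $w(t)=e^{tA_j^*}\pi(b_j)^*w_{j-1}$. Since $1+A_j^*$ is a contraction,
\[\|A_j^*w(t)\|^2\le-2\,{\rm Re}\langle A_j^*w(t),w(t)\rangle=-\frac d{dt}\|w(t)\|^2.\]
So the term has modulus at most $\|A_j\Pi u_j\|\,(\|w_{j-1}\|^2-\|w_j\|^2)^{1/2}$. By the Cauchy--Schwarz inequality, (\ref{gen}) and (\ref{energy}), the second sum is $O(\sqrt\delta)$ too. Finally, $(1-\Pi)v$ and $(1-\Pi)u_0$ are $O(\sqrt\delta)$ by (\ref{cutoff}). \ $\Box$

\medskip
\noindent{\bf Remark 3} \ If $G$ is compact, we may take $K=G$, so that $q=0$. The bound of Proposition~\ref{prlocal} then holds for all rows, with a constant depending only on $G$.

\begin{lemm}\label{lelocal}
Let $\eps_K'=\eps_K/(12C_1)$. Let $\{\tmu_{nj}\}$ accompany an array $\{\mu_{nj}\}$ that satisfies (\ref{jump}). Suppose that, in one of the two arrays, every block has $Q\le\eps_K'$. Then $\mu_n(0,k_n)(f)-\tmu_n(0,k_n)(f)\to0$ for all $f\in C_0(G)$.
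\end{lemm}

\pf Let $0<\theta<\min(\eps_K',1)$, and choose a compact $B$ with $\sum_j\mu_{nj}(B^c)\le\theta$ for all $n$. By (\ref{jump}), the $b_{nj}$ stay in a compact set for large $n$, so we may also assume that $B$ carries the laws $b_{nj}\nu_{nj}'$. Condition each $\mu_{nj}$ on $B$, and change $\nu_{nj}$ and $\tmu_{nj}$ accordingly. The new $\nu_{nj}$ are still $\delta_n$-centred. The map $\Poi$ does not increase the total variation distance, so each block of either array moves by at most $\theta$ in that distance. As $\theta$ is arbitrary, it suffices to treat arrays in which the $\mu_{nj}$ are carried by $B$, with $\eps_K'$ replaced by $2\eps_K'$.

By Proposition~\ref{prlocal} and the density of coefficients, for each $f\in C_0(G)$ we have
\begin{equation}\label{unif}
\mu_n(i,j)(f)-\tmu_n(i,j)(f)\to0,
\end{equation}
uniformly over those $(i,j)$ for which $\mu_n(i,j)$ and all its sub-blocks have $Q\le\eps_K$. This settles the case in which the hypothesis concerns $\{\mu_{nj}\}$.

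Suppose it concerns $\{\tmu_{nj}\}$. We show by induction on $j-i$ that $Q(\mu_n(i,j))\le6\eps_K'$ for large $n$. This holds for single factors, because $\mu_{nj}\le3\tmu_{nj}$. If it holds for the proper sub-blocks of $\mu_n(i,j)$, then $Q(\mu_n(i,j))\le\eps_K$ by (\ref{Qtri}). So (\ref{unif}) applies. Since $q$ differs by a constant from a function in $C_0(G)$, it gives $Q(\mu_n(i,j))\le2\eps_K'+o(1)$, with an error independent of $i$ and $j$. This closes the induction, and (\ref{unif}) then applies to the whole row. \ $\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thacc}} \ Call the array that is assumed tight the first one. It suffices to show that, whenever a sequence of its blocks converges, the corresponding blocks of the other array have the same limit along a subsequence. Discarding the remaining factors, we may assume that these blocks are the whole rows. By Lemma~\ref{lejump} and $\mu_{nj}\le3\tmu_{nj}$, condition (\ref{jump}) holds.

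Cut the rows of the first array by Lemma~\ref{lecut}, with $\eps(K)=\eps_K'$. Pass to a subsequence along which the number of segments, and the type and subgroup of each, are constant. We may also assume that the product over each segment converges in the first array, as do the elements $g_j$ at its two ends.

For a single factor, the other array has the same limit, because $\nu_{nj}$ and $\Poi(\nu_{nj})$ tend to $e$. For a segment near $K$, translate the $j$th factor of both arrays by $g_{j-1}$ on the left and $g_j^{-1}$ on the right. The $g_j$ lie in a fixed compact set, so this preserves (\ref{jump}) and the accompanying relation. By Lemma~\ref{lelocal}, the product over the segment in the other array converges vaguely, and hence weakly, to the same law as in the first. The joint continuity of convolution completes the proof. \ $\Box$

\section{Description of the limit laws}\label{seclim}

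In this section $G$ is connected.

\begin{lemm}\label{lecompr}
{\rm(i)} A law $\kappa$ is compressible if and only if there are laws $\kappa_n\to\kappa$ and $g_n\in G$ with $g_n\kappa_ng_n^{-1}\to e$.

\noindent{\rm(ii)} Let $\mu_n\to e$ and $a_n\mu_nb_n\to\nu$, where $a_n,b_n\in G$. Suppose that each $a_n\mu_nb_n$ gives mass more than $1/2$ to a compact set $B_0$. Then $\nu=\kappa g$ with $\kappa$ compressible and $g\in B_0$.
\end{lemm}

\pf (i) The stated property holds for finitely supported laws on $N(g_n)$, and it passes to limits by a diagonal argument. Conversely, suppose it holds, and let $x$ be in the support of $\kappa$. For any neighbourhoods $O$ of $x$ and $U$ of $e$, the set $O\cap g_n^{-1}Ug_n$ has positive $\kappa_n$-measure for all large $n$. Hence $x\in N(g_n)$.

(ii) There are $x_n\to e$ with $a_nx_nb_n\in B_0$. Along a subsequence, $a_nx_nb_n\to g$. Then $a_n(\mu_nx_n^{-1})a_n^{-1}\to\nu g^{-1}$, while $\mu_nx_n^{-1}\to e$. Apply (i). \ $\Box$

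\medskip
\noindent{\bf Proof of Theorem~\ref{thlim}} \ A law is a limit law exactly when it lies in the closed semigroup generated by each neighbourhood of $e$ in $\cP$. So the limit laws form a closed semigroup. It contains the points, since $G$ is connected, and hence the compressible laws, by Lemma~\ref{lecompr}(i). It also contains
\[\Poi(\nu)=\lim_n\big((1-\tfrac1n)e+\tfrac1n\nu\big)^n\qquad\mbox{and}\qquad\omega_H=\lim_n\Poi(\omega_H)^n.\]
Thus each of (b) and (c) implies (a).

Now let $\mu$ be the limit of an infinitesimal array. By (T2), there are $a_{nj}\in G$, with $a_{n0}=a_{nk_n}=e$, such that the laws $\mu_n(0,j)a_{nj}$ are tight. Replace $\mu_{nj}$ by $a_{n,j-1}^{-1}\mu_{nj}a_{nj}$. The new array is tight and has the same full products. Let $\cK\subset\cP$ be a compact set containing its blocks. Let $B_0$ be a compact symmetric set with $\nu(B_0)>1/2$ for all $\nu\in\cK$, and add the points of $B_0$ to $\cK$.

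Along a subsequence, the finite sets $\{\mu_n(0,j):j\le k_n\}$ converge in the Hausdorff metric to a compact set $\Lambda\subset\cK$, which contains $e$ and $\mu$. Of any two members of $\Lambda$, one is the other multiplied on the right by a law in $\cK$. So Lemma~\ref{letau} gives, for $\lambda,\lambda'\in\Lambda$,
\begin{equation}\label{chain}
\begin{array}{lll}
\tau(\lambda)\le\tau(\lambda')&\Longrightarrow&\lambda'=\lambda\nu\ \mbox{ with }\nu\in\cK,\\
\tau(\lambda)=\tau(\lambda')&\Longrightarrow&\lambda'=\lambda g\ \mbox{ with }g\in B_0.
\end{array}
\end{equation}
The set $T=\tau(\Lambda)$ is compact, with least element $0$ and greatest element $\tau(\mu)$. Fix a neighbourhood $\cN$ of $e$ in $\cP$. We establish three ways of moving forward in $\Lambda$, in which $g\in B_0$ and $\rho\in\cN$.

\medskip
\noindent(1) \ If $(s,t)$ is a gap of $T$, there are $\lambda,\lambda'\in\Lambda$ with $\tau(\lambda)=s$, $\tau(\lambda')=t$ and $\lambda'=\lambda\kappa g$, where $\kappa$ is compressible.

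\noindent(2) \ Given $\lambda\in\Lambda$, every $\lambda'\in\Lambda$ with $\tau(\lambda')-\tau(\lambda)\ge0$ small enough satisfies $\lambda'=\lambda\rho g$.

\noindent(3) \ Given $\lambda\in\Lambda$, every $\lambda'\in\Lambda$ with $\tau(\lambda)-\tau(\lambda')\ge0$ small enough satisfies $\lambda=\lambda'g\rho\,\omega_{H_\lambda}$.
\medskip

For (1), let $j_n$ be the first index with $\tau(\mu_n(0,j_n))>(s+t)/2$. The values of $\tau$ at $j_n-1$ and $j_n$ tend to $s$ and $t$. Pass to a convergent subsequence and apply Lemma~\ref{lecompr}(ii) to $\mu_{nj_n}$.

For (2) and (3), let $H=H_\lambda$. Tube coordinates give Borel maps $P,P':G\to G$ with $P(x)\in Hx$ and $P'(x)\in xH$, both tending to $e$ as $x$ approaches $H$. The image laws satisfy
\[\omega_H\nu=\omega_HP(\nu),\qquad\nu\omega_H=P'(\nu)\omega_H.\]
If $\nu_m$ converges to a law on $H$, then $P(\nu_m)$ and $P'(\nu_m)$ tend to $e$.

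Suppose that (2) fails for a sequence $\lambda_m'=\lambda\nu_m$ with $\tau(\lambda_m')\to\tau(\lambda)$. We may assume $\nu_m\to\nu$. By Lemma~\ref{letau}, $\nu$ is carried by $Hg$ with $g\in B_0$. Since $\lambda=\lambda\omega_H$, we get $\lambda_m'=\lambda P(\nu_mg^{-1})g$, a contradiction for large $m$.

Suppose that (3) fails for a sequence $\lambda_m'$ with $\lambda=\lambda_m'\nu_m$ and $\tau(\lambda_m')\to\tau(\lambda)$. We may assume $\lambda_m'\to\lambda'$ and $\nu_m\to\nu$. By Lemma~\ref{letau}, $\lambda=\lambda'g$ and $\nu$ is carried by $H_{\lambda'}g=gH$, with $g\in B_0$. Then $\lambda=\lambda\omega_H=\lambda_m'gP'(g^{-1}\nu_m)\omega_H$, again a contradiction for large $m$.

Consider the members of $\Lambda$ that can be reached from $e$ by finitely many of these moves and by translations as in (\ref{chain}). The supremum of their $\tau$-values is attained, by (3). It equals $\tau(\mu)$, by (1) and (2). So $\mu$ can be reached. Every point of $G$ is a product of points near $e$, and (b) follows.

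To prove (c), apply this construction to neighbourhoods $\cN_n$ shrinking to $e$, chosen by Lemma~\ref{lecentre} for $\delta=1/(n+1)$. We obtain an array whose full products all equal $\mu$, and whose factors are points, laws in $\cN_n$, Haar measures and compressible laws. Each partial product has one of the forms $\lambda$, $\lambda g$, $\lambda\rho$, $\lambda g\rho$, with $\lambda\in\Lambda$, $g\in B_0$ and $\rho\in\cN_n$. So this array is tight. Replace the factors $\rho$ as in (\ref{accomp}) and leave the others unchanged. By Theorem~\ref{thacc}, the new products converge to $\mu$. Since Haar measures are limits of products of Poisson laws, (c) follows. \ $\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thlevy}} \ Let $x_t$ be as in the statement, and let $\cN$ be a neighbourhood of $e$ in $\cP$. The laws of $x_s^{-1}x_{t-}$ and $x_t^{-1}x_u$ lie in $\cN$ for $s<t<u$ close enough to $t$. By compactness of $[0,1]$, the law of $x_1$ is a finite product of laws in $\cN$ and laws of fixed jumps. So it is a limit law.

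Conversely, let $\mu$ be a limit law without idempotent factor. We may assume it is not a point, and we keep the notation of the last proof. Each $\lambda\in\Lambda$ is a left factor of $\mu$ and equals $\lambda\omega_{H_\lambda}$, so $H_\lambda=\{e\}$.

Let $D$ be a countable dense subset of $T$ containing $0$, $\tau(\mu)$ and the endpoints of all gaps. For $t\in D$, choose $j_n(t)$ with $\tau(\mu_n(0,j_n(t)))\to t$, taking $j_n(0)=0$ and $j_n(\tau(\mu))=k_n$. Along a diagonal subsequence, $\mu_n(j_n(s),j_n(t))\to\mu_{s,t}$ for all $s\le t$ in $D$. Then
\[\mu_{s,t}\mu_{t,u}=\mu_{s,u},\qquad\mu_{0,t}\in\Lambda,\qquad\tau(\mu_{0,t})=t,\qquad\mu_{0,\tau(\mu)}=\mu.\]
By Lemma~\ref{letau}, every limit of $\mu_{s,t}$ as $t-s\to0$ is a point. For the same reason, if $(s,t)$ is a gap, the blocks on either side of the factor used in (1) have only points as limits. Conjugates of compressible laws are compressible, so $\mu_{s,t}$ then has the form $\kappa g$.

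Let $\phi:G\to\fg$ be smooth with compact support, and equal to the logarithm near $e$. By the inverse function theorem, there is a closed neighbourhood $\cN_1$ of $e$ in $\cP$ with two properties. Every law close enough to a point has a right translate $\lambda\in\cN_1$ with $\lambda(\phi)=0$. If $\lambda$ and $\lambda g$ both lie in $\cN_1$ and both annihilate $\phi$, then $g=e$.

Cut $T$ at finitely many points of $D$ into pieces, each of which either spans a single gap or is short. On a short piece $[t_0,t_1]$, choose $g_t$ for $t\in D$ such that $\mu_{t_0,t}g_t^{-1}$ lies in $\cN_1$ and annihilates $\phi$. The $g_t$ are bounded, and $g_{t_0}=e$. Put $\nu_{s,t}=g_s\mu_{s,t}g_t^{-1}$. Every limit of $\nu_{s,t}$ as $t-s\to0$ is a point. It must be $e$, by the second property of $\cN_1$ and the identity $\nu_{t_0,t}=\nu_{t_0,s}\nu_{s,t}$.

Let $z_t$, $t\in D\cap[t_0,t_1]$, be a process starting at $e$ with independent increments of laws $\nu_{s,t}$. It is uniformly continuous in probability. By Ottaviani's inequality and the Markov property, the number of its oscillations of a given size in a short enough interval has a geometric tail. So almost surely it has one-sided limits along $D$ everywhere. Regularize it from the right on $T$, and keep it constant on each gap until the right endpoint. The result is an inhomogeneous L\'evy process on $[t_0,t_1]$ with final law $\mu_{t_0,t_1}g_{t_1}^{-1}$. Its only fixed jumps occur at right endpoints of gaps, and they have laws of the form $\kappa g$.

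Follow this process by a continuous non-random path from $e$ to $g_{t_1}$. For a piece spanning a gap, use a single fixed jump. Concatenating independent copies of these processes and rescaling time gives $x_t$. \ $\Box$

\section{Special groups and homogeneous spaces}\label{secspecial}

\noindent{\bf Proof of Theorem~\ref{thclass}} \ Assume (a). Then $e$ has a base of conjugation invariant neighbourhoods, which gives (b). By Theorem~\ref{thlim}, (b) implies (c). To prove (d), suppose the full products of one array converge. Make that array tight by two-sided translations, as in the proof of Theorem~\ref{thlim}, and apply the same translations to the other. Since $\Ad(G)$ is bounded, the accompanying relation is preserved, and Theorem~\ref{thacc} applies. Also, (d) implies (c) by Lemma~\ref{lecentre}.

It remains to show that (c) fails when $\Ad(G)$ is unbounded. In that case there are $g_n\in G$ and unit vectors $\xi_n\to\xi$ with $\Ad(g_n)\xi_n\to0$. For small $t>0$, the element $u=e^{t\xi}$ lies in $N(g_n)$ and $u^2\ne e$. So the uniform law $\kappa$ on $\{e,u\}$ is a limit law, and $\tau(\kappa)>0$.

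Suppose that $\kappa$ is a limit of products $\rho_n$ of points and Poisson laws. Each Poisson law is the end of a continuous convolution semigroup, and $\tau$ is unchanged by right translations. So $\rho_n=\lambda_n\nu_n$ with $\tau(\lambda_n)=\tau(\rho_n)/2$. By (T2), we obtain $\kappa=\lambda\nu$ with $\tau(\lambda)=\tau(\kappa)/2$. Thus neither $\lambda$ nor $\nu$ is a point. Take $x\ne x'$ in the support of $\lambda$ and $y\ne y'$ in that of $\nu$, labelled so that $xy=e$. Then $xy'=x'y=u$ and $x'y'=e$. This gives $u^2=x'yxy'=e$, a contradiction.

Finally, under (b) the set $T$ has no gaps, by (1). The process constructed above then has no fixed jumps. \ $\Box$

\begin{prop}\label{prss}
Let $G=KAN$ be an Iwasawa decomposition of a connected semisimple Lie group. A law is compressible if and only if it is carried by a conjugate of $N$.
\end{prop}

\pf There is $a\in A$ with $a^nxa^{-n}\to e$ for all $x\in N$, so $N\subset N(a^n)$. Conversely, let $\bar N$ be the opposite subgroup. Given $(g_n)$, write $g_n=k_na_nk_n'$, with $a_n$ in the closed Weyl chamber for which conjugation by $a_n^{-1}$ does not expand $\bar N$. Passing to a subsequence only enlarges $N(g_n)$, and $\Ad(K)$ is compact. So $N(g_n)$ lies in a conjugate of $N(a_n)$.

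Let $x=\lim a_n^{-1}y_na_n$ with $y_n\to e$. Write $y_n=u_nz_n\bar u_n$, with factors in $N$, the centralizer of $A$, and $\bar N$, all tending to $e$. Then $a_n^{-1}z_n\bar u_na_n\to e$. Hence $x=\lim a_n^{-1}u_na_n\in N$. \ $\Box$
\medskip

For example, the limit laws in $SL(2,\R)$ form the closed semigroup generated by the points, the Poisson laws, and all laws on the upper triangular unipotent subgroup.

Now let $K$ be a compact subgroup of an arbitrary Lie group $G$. The $K$-invariant probability measures on $G/K$ may be identified with the laws $\mu=\omega_K\mu\omega_K$ on $G$, and their convolution product is the one used in \cite[\S7]{liao}.

\begin{coro}
Let $\mu_{nj}$ be $K$-invariant probability measures on $G/K$ that tend to the unit mass at the origin, uniformly in $j$. For large $n$ they can be written $\mu_{nj}=b_{nj}\nu_{nj}\omega_K$, where $b_{nj}$ and $\nu_{nj}$ commute with all elements of $K$, $\nu_{nj}$ is $\delta_n$-centred, and $\delta_n\to0$. The conclusion of Theorem~\ref{thacc} holds for this array and the $K$-invariant measures $\tmu_{nj}=b_{nj}\Poi(\nu_{nj})\omega_K$.
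\end{coro}

\pf Let $S:G/K\to G$ be a Borel section with $S(e^\eta K)=e^\eta$ for small $\eta\in\fp$. Let $\mu_{nj}^\natural$ be the law of $hS(x)h^{-1}$, where $x$ and $h$ are independent with laws $\mu_{nj}$ and $\omega_K$. These laws commute with $K$, form an infinitesimal array, and satisfy $\mu_{nj}^\natural\omega_K=\mu_{nj}$. In the proof of Lemma~\ref{lecentre}, use an $\Ad(K)$-invariant norm and seek $\zeta$ among the $\Ad(K)$-fixed vectors. This gives $\mu_{nj}^\natural=b_{nj}\nu_{nj}$ with both factors commuting with $K$. Apply Theorem~\ref{thacc} to $\{\mu_{nj}^\natural\}$ and multiply by $\omega_K$, which does not affect tightness. \ $\Box$

\end{document}
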